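\documentclass[3p,sort&compress]{elsarticle}
\usepackage{amsthm,mathtools,amssymb,mathrsfs,enumitem,hyperref}
\usepackage[UKenglish]{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\X}{\mathscr{X}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Q}{\overline{\mathrm{Q}}}
\newcommand{\E}{\overline{\mathrm{E}}}
\newcommand{\EV}{\overline{\mathrm{E}}_{\mathrm{V}}}
\newcommand{\PV}{\overline{\mathrm{P}}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\eps}{\varepsilon}

\title{The Game-Theoretic Upper Expectation as Global Belief Model\\
for Arbitrary State Spaces and under Weak Continuity Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
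T'Joens, De Bock and de Cooman showed that, for a discrete-time process with a finite state space, the game-theoretic upper expectation is the most conservative global model under five axioms. The last of these is a continuity axiom for convergent sequences of finitary gambles.
We remove the finiteness assumption and study how far this axiom can be weakened.
On an arbitrary state space, the axioms are consistent exactly when the local models are upward continuous. The characterisation then holds even if continuity is imposed only on sequences that descend a bounded number of times below each level.
If at most $k$ descents are allowed in total, the most conservative model exceeds the game-theoretic one on $[0,1]$-valued gambles by at most $(k+1)^{k+1}e^{-(k+1)}/(k+1)!$.
This constant is best possible in every process whose local models are bounded away from being precise and from being zero-one valued.
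Non-decreasing sequences suffice for all gambles if and only if the conditional upper probabilities obey a two-sided zero-one law.
Finally, a version of the axioms with stopping times gives the characterisation for all coherent local models, continuous or not.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An uncertain process is usually specified one step at a time: for each possible history, a local upper expectation describes the next state. Inferences about the entire path require a global model. Shafer and Vovk \cite{SV} construct one by means of supermartingales. T'Joens, De Bock and de Cooman \cite[Theorem~6]{TDC} proved that, if the state space is finite, the same model can be obtained without any reference to games. It is the most conservative global upper expectation that satisfies five axioms, P1--P5. T'Joens and De Bock \cite{TD} later showed, again for finite state spaces, that it also agrees with the measure-theoretic model on all bounded below Borel variables.

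The axiomatic characterisation leaves two questions. The first is whether the state space has to be finite. The second concerns the continuity axiom P5, which is singled out in the conclusion of \cite{TDC} as the one that is open to objection. It constrains the model along all convergent and uniformly bounded below sequences of finitary gambles, however much they oscillate, whereas the classical Daniell extension of a linear expectation needs only monotone sequences. How much oscillation must the axiom allow?

We answer both questions. We grade P5 by the number $k$ of times that a sequence may descend along a path. This gives axioms P5$_0$, P5$_1$, \dots, P5$_\infty$, all implied by P5, which we introduce in Section~\ref{sec:axioms}. Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:main}, gives a necessary and sufficient condition for consistency on an arbitrary state space. It shows that P5$_\infty$ then already leads to the game-theoretic model. The route taken in \cite{TDC} is not available here, because one of the properties on which it rests fails for countable state spaces.

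The subsequent sections show that this result is optimal within our scale of axioms. In Section~\ref{sec:poisson} we find the exact worst-case loss that results from adopting P5$_k$ for a finite $k$. It is a Poisson probability, asymptotically equal to $1/\sqrt{2\pi k}$. The worst case is not exotic: it occurs for repeated tosses of a coin whose bias is known to lie in $[p,q]$, for any $0<p<q<1$. In Section~\ref{sec:monotone} we characterise the processes for which P5$_0$ suffices on gambles. Section~\ref{sec:general} covers the local models for which P1--P5 are inconsistent.

Several earlier results are close to ours. Shafer, Vovk and Takemura \cite{SVT} proved a game-theoretic version of L\'evy's zero-one law for general state spaces, and showed that hedging supermartingales can be taken to converge on every path. The latter idea is also enough for the part of Theorem~\ref{thm:main} that concerns the full axiom P5; for P5$_\infty$ we need a control on descents that is uniform over paths. A Daniell-like extension is studied for finite state spaces by T'Joens \cite{Tthesis}, and we claim no novelty for the qualitative fact that monotone sequences can be insufficient. For Blackwell games, Ashkenazi-Golan et al.\ \cite{AFPS} approximate bounded Borel payoffs from above by limsup functions, and by lower semicontinuous functions when the value does not depend on the history. Finally, for $k=0$ our bound is the function $m-m\ln m$ from the maximal inequality of Hill and Kertz \cite{HK}.

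\section{Upper Expectations in Discrete-Time Uncertain Processes}\label{sec:setting}

We let $\Nz\coloneqq\{0,1,2,\dots\}$, write $\wedge$ and $\vee$ for minimum and maximum, and let $0\cdot(+\infty)\coloneqq0$. A \emph{variable} is an extended real-valued function, and a \emph{gamble} is a bounded one. The indicator of a set $A$ is $\ind{A}$. Limits of variables are pointwise.

The \emph{state space} $\X$ is an arbitrary non-empty set. A real functional $\Q$ on the gambles on $\X$ is a \emph{coherent upper expectation} \cite{Walley} if, for all gambles $g,h$ and all real $\lambda\geq0$,
\begin{enumerate}[leftmargin=*,label={\upshape C\arabic*.}]
\item $\Q(h)\leq\sup h$;
\item $\Q(g+h)\leq\Q(g)+\Q(h)$;
\item $\Q(\lambda h)=\lambda\Q(h)$.
\end{enumerate}
It is then monotone and constant additive, and $\Q(h)\geq\inf h$. It is \emph{linear}, or precise, if $\Q(-h)=-\Q(h)$ for all $h$. By the Hahn--Banach theorem, for each gamble $h$ there is a linear expectation $\mathrm{Q}\leq\Q$ with $\mathrm{Q}(h)=\Q(h)$.

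As in \cite{TDC}, we extend $\Q$ to bounded below variables by $\Q(h)\coloneqq\sup_{c\in\R}\Q(h\wedge c)$. This preserves C1--C3, monotonicity, constant additivity and the lower bound. We call $\Q$ \emph{upward continuous} if $\Q(h_n)\to\Q(h)$ for every non-decreasing sequence of gambles $h_n$ that converges to a gamble $h$. Exchanging two suprema, we see that the same then holds for non-decreasing sequences of bounded below variables. Upward continuity is automatic if $\X$ is finite, and it holds for every upper envelope of upper integrals with respect to probability measures.

A \emph{situation} is a finite string $s\in\X^\ast$ of states, $\vert s\vert$ is its length, and $\Box$ is the empty string. We write $t\sqsupseteq s$ if $s$ is a prefix of $t$. A \emph{path} is an element $\omega$ of $\Omega\coloneqq\X^{\mathbb{N}}$. Its $n$-th state is $X_n(\omega)$ and its prefix of length $n$ is $\omega^n=X_{1:n}(\omega)$. An \emph{event} is any subset of $\Omega$, and $\Gamma(s)$ is the set of paths through $s$. A variable on $\Omega$ is \emph{$n$-measurable} if it depends only on $\omega^n$, and \emph{finitary} if this is so for some $n$.

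An \emph{imprecise probability tree}, or simply a \emph{tree}, attaches a coherent upper expectation $\Q_s$ to each situation $s$. It is \emph{upward continuous} if all these \emph{local models} $\Q_s$ are.

A \emph{process from $s$} is a bounded below map $Y\colon\{t\colon t\sqsupseteq s\}\to\R\cup\{+\infty\}$; we omit `from $s$' if $s=\Box$. We write $Y(t\,\cdot)$ for the variable $x\mapsto Y(tx)$ on $\X$. We write $\liminf Y$ for the variable $\omega\mapsto\liminf_nY(\omega^n)$ on $\Gamma(s)$, and similarly for $\limsup Y$ and $\lim Y$.

\section{A Scale of Continuity Axioms}\label{sec:axioms}

A \emph{global upper expectation} $\E$ assigns an extended real number $\E(f\vert s)$ to every variable $f$ on $\Omega$ and every situation $s$. The \emph{most conservative} one in a given class is its pointwise largest member, if there is one. The axioms of \cite{TDC} are the following, imposed for all $n\in\Nz$ and all situations $s$ of length $n$.
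\begin{enumerate}[leftmargin=*,label={\upshape P\arabic*.}]
\item $\E(h(X_{n+1})\vert s)=\Q_s(h)$ for all gambles $h$ on $\X$.
\item $\E(f\vert s)=\E(f\ind{\Gamma(s)}\vert s)$ for all finitary gambles $f$.
\item $\E(f\vert s)\leq\E(\E(f\vert X_{1:n+1})\vert s)$ for all finitary gambles $f$.
\item $\E(f\vert s)\leq\E(g\vert s)$ for all variables $f\leq g$.
\item $\E(\lim_if_i\vert s)\leq\limsup_i\E(f_i\vert s)$ for every convergent sequence $\{f_i\}_{i\in\Nz}$ of finitary gambles that is uniformly bounded below.
\end{enumerate}
We write P3$^=$ for P3 with equality.

A \emph{descent} of a sequence $\{a_i\}$ in $\R\cup\{+\infty\}$ is an index $i$ with $a_{i+1}<a_i$. It \emph{lands below} $c$ if $a_{i+1}<c$. Among the uniformly bounded below sequences $\{f_i\}_{i\in\Nz}$ of finitary gambles, we distinguish the following classes.
\begin{itemize}[leftmargin=*]
\item For $k\in\Nz$, the sequence belongs to $\D_k$ if $\{f_i(\omega)\}$ has at most $k$ descents for every path $\omega$.
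\item It belongs to $\D_\infty$ if for each real $c$ there is a $k_c\in\Nz$ such that, for every path $\omega$, at most $k_c$ descents of $\{f_i(\omega)\}$ land below $c$.
\end{itemize}
So $\D_0$ consists of the non-decreasing sequences, and $\D_0\subseteq\D_1\subseteq\dots\subseteq\D_\infty$. All these sequences converge, possibly to $+\infty$, because $f_i(\omega)\wedge c$ is eventually non-decreasing for every $\omega$ and $c$. For $k\in\Nz\cup\{\infty\}$ we consider the axiom
\begin{enumerate}[leftmargin=2.4em]
\item[P5$_k$.] $\E(\lim_if_i\vert s)\leq\limsup_i\E(f_i\vert s)$ for all $\{f_i\}\in\D_k$ and all situations $s$.
\end{enumerate}
Think of $f_i$ as a provisional payoff that is revised as more of the path is observed. For finite $k$, axiom P5$_k$ then only concerns payoffs that are revised downwards at most $k$ times.

We say that a process $Y$ from $s$ is \emph{of class $k$} if the sequences $\{Y(\omega^n)\}_{n\geq\vert s\vert}$, $\omega\in\Gamma(s)$, obey the restriction on descents that defines $\D_k$. In that case $\lim Y$ exists on $\Gamma(s)$.

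\section{Game-Theoretic Upper Expectations}\label{sec:game}

A \emph{supermartingale from $s$} is a process $M$ from $s$ such that $\Q_t(M(t\,\cdot))\leq M(t)$ for all $t\sqsupseteq s$. Supermartingales are preserved by finite sums, by non-decreasing affine maps, by taking the minimum with a constant and by stopping. We say that $M$ \emph{hedges} $f$ if $\liminf M\geq f$ on $\Gamma(s)$. The \emph{game-theoretic upper expectation} is
\begin{equation*}
\EV(f\vert s)\coloneqq\inf\{M(s)\colon M\text{ is a supermartingale from $s$ that hedges }f\}.
\end{equation*}
For finite $\X$ this is the operator of \cite{TDC}, since a supermartingale from $s$ can be extended to all situations by the value $+\infty$. We also use this notation for variables that are only defined on $\Gamma(s)$. If $M$ hedges $f$, then clearly $M(t)\geq\EV(f\vert t)$ for all $t\sqsupseteq s$.

We let $\PV(A\vert s)\coloneqq\EV(\ind{A}\vert s)$. An event $A$ is \emph{null} if $\PV(A\vert s)=0$ for \emph{all} situations $s$, and a property holds \emph{almost surely} if it holds outside a null event.

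The next two lemmas are known in closely related settings \cite{SVT,SV,TDCgame}. Since we need them for arbitrary $\X$ and for the definitions above, we prove them in \ref{app:proofs}.

\begin{lemma}\label{lem:basic}
For any tree and any situation $s$, the following hold.
\begin{enumerate}[leftmargin=*,label={\upshape V\arabic*.}]
\item $\EV(f\vert s)$ depends only on the restriction of $f$ to $\Gamma(s)$, is monotone in it, and lies between its infimum and supremum. On bounded below variables, $\EV(\cdot\vert s)$ is sub-additive, non-negatively homogeneous and constant additive.
\item Let $f$ be bounded below and let $N$ be a supermartingale from $s$. Suppose that each $\omega\in\Gamma(s)$ satisfies $\liminf N(\omega)\geq f(\omega)$, or $N(\omega^n)\geq\EV(f\vert\omega^n)$ for some $n\geq\vert s\vert$. Then $\EV(f\vert s)\leq N(s)$.
\item If $f$ is bounded below, then $\EV(f\vert s)=\Q_s(\EV(f\vert s\,\cdot))$. Hence $\EV(f\vert\cdot)$ is a supermartingale, and $\EV(f\vert s)=\EV(\EV(f\vert X_{1:n})\vert s)$ for all $n\geq\vert s\vert$.
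\item Let $N$ be a non-negative supermartingale from $s$ and let $c$ be real. If $\sup_{n\geq\vert s\vert}N(\omega^n)\geq c$ for all $\omega\in A\cap\Gamma(s)$, then $N(s)\geq c\,\PV(A\vert s)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:limits}
For any upward continuous tree, any situation $s$ and any non-negative variables $f,g,f_0,f_1,\dots$, the following hold.
\begin{enumerate}[leftmargin=*,label={\upshape V\arabic*.},start=5]
\item $\EV(\sum_if_i\vert s)\leq\sum_i\EV(f_i\vert s)$. Hence countable unions of null events are null, and $\EV(f\vert s)\leq\EV(g\vert s)$ if $f\leq g$ almost surely.
\item Every non-negative supermartingale converges in $[0,+\infty]$ almost surely.
\item $\liminf_n\EV(f\vert X_{1:n})\geq f$ almost surely.
\item $\EV(\liminf_if_i\vert s)\leq\liminf_i\EV(f_i\vert s)$.
\end{enumerate}
\end{lemma}

\section{The Most Conservative Models}\label{sec:main}

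We begin with finitary gambles, where the argument of \cite[Lemma~1 and Proposition~2]{TDC} carries over.

\begin{lemma}\label{lem:finitary}
For any tree, $\EV$ satisfies {\upshape P1--P4} and {\upshape P3$^=$}. If\/ $\E$ satisfies {\upshape P1--P4}, then $\E(f\vert s)\leq\EV(f\vert s)$ for all finitary gambles $f$ and all $s$, with equality if\/ $\E$ also satisfies {\upshape P3$^=$}.
\end{lemma}
\begin{proof}
Axioms P2 and P4 for $\EV$ follow from V1, and P1 and P3$^=$ follow from V1 and V3.

Let $\E$ satisfy P1--P4 and let $\vert s\vert=n$. An $(n+1)$-measurable gamble $g$ agrees on $\Gamma(s)$ with $h(X_{n+1})$, where $h(x)$ is the value of $g$ on $\Gamma(sx)$. So P1 and P2 give
\begin{equation}\label{eq:onestep}
\E(g\vert s)=\Q_s(h)=\EV(g\vert s).
\end{equation}
For an $m$-measurable gamble $f$, this proves the claim in all situations of length at least $m$. If the claim holds in all situations of length $n+1$, then P3, P4, \eqref{eq:onestep} and V3 give
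\begin{equation*}
\E(f\vert s)\leq\E(\E(f\vert X_{1:n+1})\vert s)\leq\E(\EV(f\vert X_{1:n+1})\vert s)=\EV(f\vert s).
\end{equation*}
Under P3$^=$, both inequalities are equalities. Backward induction on $n$ completes the proof.
\end{proof}

For $k\in\Nz\cup\{\infty\}$, our candidate for the most conservative model under P5$_k$ is
\begin{equation}\label{eq:Ek}
\E_k(f\vert s)\coloneqq\inf\Bigl\{\limsup_i\EV(f_i\vert s)\colon\{f_i\}\in\D_k\text{ and }\lim_if_i\geq f\Bigr\}.
\end{equation}
Note that $\E_k(\lambda f+\mu\vert s)=\lambda\E_k(f\vert s)+\mu$ for all real $\lambda>0$ and $\mu$.

\begin{proposition}\label{prop:Ek}
Consider any upward continuous tree. Then $\EV$ satisfies {\upshape P1--P5}, and $\E_k$ is the most conservative global upper expectation under {\upshape P1--P4} and {\upshape P5$_k$}. Moreover, $\EV\leq\E_\infty\leq\dots\leq\E_1\leq\E_0$.
\end{proposition}
\begin{proof}
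By Lemma~\ref{lem:finitary}, V8 and constant additivity, $\EV$ satisfies P1--P5. Let $\E$ satisfy P1--P4 and P5$_k$. For any sequence as in \eqref{eq:Ek}, Lemma~\ref{lem:finitary} yields
\begin{equation*}
\E(f\vert s)\leq\E(\lim\nolimits_if_i\vert s)\leq\limsup\nolimits_i\E(f_i\vert s)\leq\limsup\nolimits_i\EV(f_i\vert s).
\end{equation*}
So $\E\leq\E_k$, and in particular $\EV\leq\E_k$. Constant sequences now show that $\E_k$ and $\EV$ agree on finitary gambles. Hence $\E_k$ satisfies P1--P3, and it satisfies P4 and P5$_k$ by \eqref{eq:Ek}. The remaining inequalities hold because the classes $\D_k$ are nested.
\end{proof}

To estimate $\E_k$, it is convenient to work with processes instead of sequences.

\begin{lemma}\label{lem:processes}
Consider any upward continuous tree, any variable $f$ and any situation $s$.
\begin{enumerate}[leftmargin=*,label={\upshape\roman*.}]
\item Let $Y$ be a process from $s$ of class $k\in\Nz\cup\{\infty\}$ with $\lim Y\geq f$ on $\Gamma(s)$, and let $N\geq Y$ be a supermartingale from $s$. Then $\E_k(f\vert s)\leq N(s)$.
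\item If $k\in\Nz$ and $0\leq f\leq1$, then $\E_k(f\vert s)\geq\inf_Y\EV(\lim Y\vert s)$, where $Y$ ranges over the $[0,1]$-valued processes from $s$ of class $k$ with $\lim Y\geq f$ on $\Gamma(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $f_i(\omega)\coloneqq Y(\omega^{\vert s\vert+i})\wedge i$ on $\Gamma(s)$, and $f_i\coloneqq i$ elsewhere. Every descent of this sequence is a descent of $Y$ that ends in the same value. So $\{f_i\}\in\D_k$ and $\lim_if_i\geq f$. Furthermore, $\EV(f_i\vert s)\leq N(s)$ by V1 and V2.

For (ii), take a sequence as in \eqref{eq:Ek} and let $g_i\coloneqq(f_i\vee0)\wedge1$, which creates no new descents. Choose $\vert s\vert\leq n_0<n_1<\cdots$ such that $g_i$ is $n_i$-measurable. Let $Y(\omega^n)\coloneqq g_i(\omega)$ for $n_i\leq n<n_{i+1}$, and $Y(\omega^n)\coloneqq0$ for $n<n_0$. Then $Y$ is of class $k$ and $f\leq\lim Y\leq\lim_if_i$ on $\Gamma(s)$. Since $\EV$ satisfies P5, we get $\EV(\lim Y\vert s)\leq\limsup_i\EV(f_i\vert s)$.
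\end{proof}

The key step towards our main result is that every supermartingale can be dominated, at arbitrarily small cost, by a process of class $\infty$. This process follows the supermartingale in steps of size at least $\eps$. The profit that can be made from these steps pays for a rising floor, which eventually rules out further descents below any given level.

\begin{lemma}\label{lem:floor}
Consider any tree, any supermartingale $M$ from $s$ and any $\eps>0$. There are a process $Y$ of class $\infty$ and a supermartingale $N$, both from $s$, such that $M\leq Y\leq N$ and $N(s)\leq M(s)+3\eps$.
\end{lemma}
\begin{proof}
We may assume that $M(s)<+\infty$ and, after adding a constant, that $M\geq0$. We may also assume that $M$ remains $+\infty$ once it has reached that value, since stopping it there only increases it. Let $\varphi(a)\coloneqq1-e^{-a}$ and $\Delta(a,b)\coloneqq\varphi(a)+\varphi'(a)(b-a)-\varphi(b)$. By concavity, $\Delta\geq0$.

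In the situations where $M$ is finite, define $R$ and $B$ by $R(s)\coloneqq M(s)$, $B(s)\coloneqq0$ and
\begin{equation*}
R(tx)\coloneqq\begin{cases}R(t)&\text{if }\vert M(tx)-R(t)\vert<\eps,\\ M(tx)&\text{otherwise,}\end{cases}
\qquad B(tx)\coloneqq B(t)+\Delta(R(t),R(tx)).
\end{equation*}
In these situations, let
\begin{equation*}
T\coloneqq B+\varphi(R)+\varphi'(R)(M-R),\qquad Y\coloneqq(R+\eps)\vee\eps B,\qquad N\coloneqq M+2\eps+\eps T.
\end{equation*}
Where $M=+\infty$, let $T$, $Y$ and $N$ be $+\infty$ as well. Concavity gives $T\geq B+\varphi(M)\geq B\geq0$. If $M(t)$ is finite, then in each of the cases above
\begin{equation*}
T(tx)=T(t)+\varphi'(R(t))\bigl(M(tx)-M(t)\bigr).
\end{equation*}
As $\varphi'>0$, it follows that $T$, and hence $N$, is a supermartingale. From $\vert M-R\vert<\eps$ and $T\geq B$ we get $M\leq Y\leq N$. From $T(s)\leq1$ we get $N(s)\leq M(s)+3\eps$.

Finally, consider a descent of $Y$, from $t$ to $tx$, that lands below $c>0$. Then $M(tx)$ and $M(t)$ are finite, $R(tx)<c$ and $B(tx)<c/\eps$. Since $B$ does not decrease, $R$ must do so. Hence $b\coloneqq R(tx)$ and $a\coloneqq R(t)$ satisfy $a\geq b+\eps$, and
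\begin{equation*}
B(tx)-B(t)=\int_b^a(e^{-u}-e^{-a})\,\mathrm{d}u\geq\int_b^{b+\eps}(e^{-u}-e^{-b-\eps})\,\mathrm{d}u\geq e^{-c}\bigl(1-(1+\eps)e^{-\eps}\bigr)\eqqcolon d_c>0.
\end{equation*}
So every path has at most $c/(\eps d_c)$ such descents, and $Y$ is of class $\infty$.
\end{proof}

\begin{theorem}\label{thm:main}
For any non-empty state space and any tree, the following are equivalent:
\begin{enumerate}[leftmargin=*,label={\upshape\roman*.}]
\item the tree is upward continuous;
\item some global upper expectation satisfies {\upshape P1--P5};
\item some global upper expectation satisfies {\upshape P1--P4} and {\upshape P5$_0$}.
\end{enumerate}
In that case, $\EV$ is the most conservative global upper expectation under {\upshape P1--P4} and {\upshape P5$_\infty$}, and also under {\upshape P1--P5}. It is furthermore the only one that satisfies {\upshape P1}, {\upshape P2}, {\upshape P3$^=$} and, for all $f$ and $s$,
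\begin{equation}\label{eq:regular}
\E(f\vert s)=\inf\Bigl\{\limsup_i\E(f_i\vert s)\colon\{f_i\}\in\D_\infty\text{ and }\lim_if_i\geq f\Bigr\}.
\end{equation}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:Ek} shows that (i) implies (ii), which clearly implies (iii). Assume (iii), and let gambles $h_i$ on $\X$ increase to a gamble $h$. Applying P5$_0$ and P1 to $h_i(X_{\vert s\vert+1})$ gives $\Q_s(h)\leq\lim_i\Q_s(h_i)$. By monotonicity, this proves (i).

Now assume (i). If a supermartingale $M$ from $s$ hedges $f$, then Lemmas~\ref{lem:floor} and~\ref{lem:processes}(i) give $\E_\infty(f\vert s)\leq M(s)+3\eps$ for all $\eps>0$. So $\E_\infty\leq\EV$. By Proposition~\ref{prop:Ek}, $\EV=\E_\infty$ is the most conservative model under P1--P4 and P5$_\infty$. As it satisfies P5, it is also the most conservative one under P1--P5.

That $\EV$ satisfies P1, P2, P3$^=$ and \eqref{eq:regular} follows from Lemma~\ref{lem:finitary} and $\EV=\E_\infty$. Conversely, let $\E$ have these properties. Equation~\eqref{eq:regular} implies P4, so $\E$ agrees with $\EV$ on finitary gambles by Lemma~\ref{lem:finitary}. Then \eqref{eq:regular} says that $\E=\E_\infty=\EV$.
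\end{proof}

For finite $\X$, the characterisation in \cite[Theorem~6]{TDC} involves a property called P6. It asks that, for every $s$, each bounded below limit $f$ of finitary gambles be the limit of a uniformly bounded below sequence of $n$-measurable gambles $f_n$ with $\limsup_n\E(f_n\vert s)\leq\E(f\vert s)$. We have not used it, for the following reason.

\begin{proposition}\label{prop:P6}
There is an upward continuous tree on $\X=\Nz$ for which $\EV$ violates {\upshape P6}.
\end{proposition}
\begin{proof}
Call $t$ a \emph{renewal} if it is empty or ends in $1$, and in that case let $\Q_t(h)\coloneqq\frac12h(0)+\frac12\sup_{x\geq1}h(x)$. If $t$ ends in $x\geq2$, let $\Q_t(h)\coloneqq h(x-1)$. If it ends in $0$, let $\Q_t(h)\coloneqq h(0)$. Let $C$ be the set of paths that avoid $0$ and in which every state $x\geq2$ is followed by $x-1$. It is closed in the product topology, so $\ind{C}$ is a limit of finitary gambles.

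If $\Gamma(t)$ meets $C$, let $N(t)\coloneqq2^j$, where $j$ is the number of renewals among the proper prefixes of $t$. Otherwise, let $N(t)\coloneqq0$. Then $N$ is a supermartingale that tends to $+\infty$ on $C$. By V4, $\PV(C\vert\Box)=0$.

Let $n$-measurable gambles $f_n$ converge to $\ind{C}$. The closed sets $\{\omega\in C\colon f_n(\omega)\geq\frac12\text{ for all }n\geq j\}$, $j\in\Nz$, cover $C$. By Baire's theorem, one of them contains a non-empty set $C\cap\Gamma(s)$. After extending $s$, we may assume that it is a renewal. Let $u_1,\dots,u_d=s$ be its successive prefixes that are renewals. Let $\omega^{(n)}\in C$ be the path that continues $s$ by $n,n-1,\dots,1,1,\dots$. For $n>\vert s\vert$, repeated use of V3 gives
\begin{equation*}
\EV(f_n\vert\Box)\geq\sum_{i=1}^d2^{-i}f_n(u_i000\cdots)+2^{-d}f_n(\omega^{(n)}).
\end{equation*}
The sum tends to $0$, so $\liminf_n\EV(f_n\vert\Box)\geq2^{-d-1}>\PV(C\vert\Box)$.
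\end{proof}

\section{The Cost of Allowing Only $k$ Descents}\label{sec:poisson}

We now compare $\E_k$ with $\EV$ for finite $k$. For $k\in\Nz$ and $z\geq0$, consider the Poisson probabilities
\begin{equation*}
\pi_k(z)\coloneqq e^{-z}\frac{z^k}{k!},\qquad F_k(z)\coloneqq\sum_{i=0}^k\pi_i(z),\qquad F_{-1}(z)\coloneqq0.
\end{equation*}
Since $F_k'=-\pi_k$, the map $F_k$ is a decreasing bijection from $[0,+\infty)$ to $(0,1]$. We define $U_k\colon[0,1]\to[0,1]$ by
\begin{equation*}
U_k(0)\coloneqq0\quad\text{and}\quad U_k(F_k(z))\coloneqq F_{k+1}(z).
\end{equation*}
For instance, $U_0(m)=m-m\ln m$. The function $U_k$ is continuous, and its slope in $F_k(z)$ is $z/(k+1)$ because $\pi_{k+1}(z)=\frac{z}{k+1}\pi_k(z)$. So it is increasing and concave, and $U_k(m)/m\to+\infty$ as $m\downarrow0$. For $m=F_k(z)$ we have $U_k(m)-m=\pi_{k+1}(z)$, which is largest for $z=k+1$. By Stirling's formula,
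\begin{equation*}
\kappa_k\coloneqq\max_{m\in[0,1]}\bigl(U_k(m)-m\bigr)=\frac{(k+1)^{k+1}e^{-(k+1)}}{(k+1)!}\sim\frac1{\sqrt{2\pi k}}\quad\text{as }k\to+\infty.
\end{equation*}

\subsection*{The Upper Bound}

The next lemma is a maximal inequality for a running maximum that may be reset $k$ times. Its proof is in the spirit of Burkholder's method of special functions \cite{Burkholder}.

\begin{lemma}\label{lem:reset}
Consider any tree, any $k\in\Nz$ and any supermartingale $M$ from $s$ with values in $(0,1]$. There are a process $Y$ of class $k$ and a supermartingale $N$, both from $s$, such that $M\leq Y\leq N$ and $N(s)=U_k(M(s))$.
\end{lemma}
\begin{proof}
For $j\in\Nz$ and $y=F_j(z)\in(0,1]$, let $r_j(y)\coloneqq F_{j-1}(z)\leq y$. Let $\ell_{j,y}$ be the tangent to $U_j$ in $y$:
\begin{equation}\label{eq:tangent}
\ell_{j,y}(m)\coloneqq U_j(y)+\frac{z}{j+1}(m-y)=y+\frac{z}{j+1}\bigl(m-r_j(y)\bigr).
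\end{equation}
The two expressions agree because $U_j(y)-y=\pi_{j+1}(z)$ and $y-r_j(y)=\pi_j(z)$. By concavity, $U_j\leq\ell_{j,y}$ on $[0,1]$. If $j\geq1$, then $U_{j-1}$ has value $y$ and slope $z/j$ in $r_j(y)$, and therefore
\begin{equation}\label{eq:below}
U_{j-1}(m)\leq y+\frac zj\bigl(m-r_j(y)\bigr)\leq\ell_{j,y}(m)\quad\text{for }0\leq m<r_j(y).
\end{equation}

We define $Y$ together with the number $J$ of remaining resets. Let $(J(s),Y(s))\coloneqq(k,M(s))$. If $(J(t),Y(t))=(j,y)$ and $M(tx)=m$, let
\begin{equation*}
(J(tx),Y(tx))\coloneqq\begin{cases}(j,m)&\text{if }m>y,\\(j,y)&\text{if }r_j(y)\leq m\leq y,\\(j-1,m)&\text{if }m<r_j(y).\end{cases}
\end{equation*}
Only the last case is a descent, and it cannot occur for $j=0$ because $r_0=0$. So $Y$ is of class $k$. In every situation we have $r_J(Y)\leq M\leq Y$. By \eqref{eq:tangent}, $N\coloneqq\ell_{J,Y}(M)$ therefore satisfies $N\geq Y$ and $N(s)=U_k(M(s))$.

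In the three cases above, $N(tx)$ equals $U_j(m)$, $\ell_{j,y}(m)$ and $U_{j-1}(m)$, respectively. So $N(t\,\cdot)\leq\ell_{j,y}(M(t\,\cdot))$ by concavity and \eqref{eq:below}. Since $\ell_{j,y}$ is affine and non-decreasing, $\Q_t(N(t\,\cdot))\leq\ell_{j,y}(M(t))=N(t)$.
\end{proof}

\begin{theorem}\label{thm:upper}
Consider any upward continuous tree, any $k\in\Nz$ and any situation $s$. Then
\begin{equation*}
\EV(f\vert s)\leq\E_k(f\vert s)\leq U_k\bigl(\EV(f\vert s)\bigr)\quad\text{whenever }0\leq f\leq1.
\end{equation*}
Consequently, $0\leq\E_k(f\vert s)-\EV(f\vert s)\leq\kappa_k(\sup f-\inf f)$ for every gamble $f$.
\end{theorem}
\begin{proof}
The first inequality is part of Proposition~\ref{prop:Ek}. Let $M$ be a supermartingale from $s$ that hedges $f$; it is non-negative by V1. For $\eps>0$, the supermartingale $(M+\eps)\wedge1$ hedges $f$ and takes values in $(0,1]$. Lemmas~\ref{lem:reset} and~\ref{lem:processes}(i) give $\E_k(f\vert s)\leq U_k((M(s)+\eps)\wedge1)$. The second inequality now follows from the continuity of $U_k$. The last claim follows by affine rescaling.
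\end{proof}

On gambles, then, the axioms P5$_k$ with finite $k$ are together as good as P5.

\subsection*{Sharpness in Every Non-Degenerate Tree}

We call a tree \emph{non-degenerate} if there is a $\delta>0$ such that, for each situation $t$, there are $A_t,A_t'\subseteq\X$ with
\begin{equation*}
\delta\leq\Q_t(\ind{A_t})\leq1-\delta\quad\text{and}\quad\Q_t(\ind{A_t'})+\Q_t(-\ind{A_t'})\geq\delta.
\end{equation*}
The second condition says that the upper and lower probabilities of $A_t'$ differ by at least $\delta$. The first condition allows us to simulate lotteries. The second allows us to simulate an alarm that can be postponed forever, but can also be triggered at any time.

\begin{lemma}\label{lem:gadgets}
Consider any non-degenerate tree, any situation $s$ and any $\eps\in(0,1)$.
\begin{enumerate}[leftmargin=*,label={\upshape\roman*.}]
\item For each $\lambda\in[0,1]$, there is an event $B$ with finitary indicator such that $\lambda-\eps\leq\PV(B\vert s)\leq\lambda$.
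\item There is a set $\mathscr{A}$ of situations $a\sqsupseteq s$, none a prefix of another, such that $G\coloneqq\bigcup_{a\in\mathscr{A}}\Gamma(a)$ satisfies $\PV(\Omega\setminus G\vert s)\geq1-\eps$, and $\PV(G\vert t)=1$ for all $t\sqsupseteq s$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we show by induction on $n$, for all $s$ and $\lambda$ at once, that the error $\eps_n\coloneqq(1-\delta)^n$ can be achieved with an $(\vert s\vert+n)$-measurable indicator. For $n=0$, take $B=\emptyset$. For the induction step, let $\alpha\coloneqq\Q_s(\ind{A_s})$.

Suppose that $\lambda\leq\alpha$. Define $B$ on $\Gamma(sx)$ by the induction hypothesis for $\mu\coloneqq\lambda/\alpha$ if $x\in A_s$, and let $B$ be empty elsewhere. Then $\PV(B\vert s\,\cdot)$ lies between $((\mu-\eps_n)\vee0)\ind{A_s}$ and $\mu\ind{A_s}$. By V3, $\lambda-\alpha\eps_n\leq\PV(B\vert s)\leq\lambda$.

Suppose that $\lambda>\alpha$. Let $B\subseteq\Gamma(s)$ include $\Gamma(sx)$ if $x\in A_s$. Otherwise, define it on $\Gamma(sx)$ by the induction hypothesis for $\mu\coloneqq(\lambda-\alpha)/(1-\alpha)$. Then $\PV(B\vert s\,\cdot)$ lies between $\mu-\eps_n+(1-\mu+\eps_n)\ind{A_s}$ and $\mu+(1-\mu)\ind{A_s}$. By V3, $\lambda-(1-\alpha)\eps_n\leq\PV(B\vert s)\leq\lambda$. In both cases the error is at most $\eps_{n+1}$.

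For (ii), subtract from $\ind{A_t'}$ the average of its upper and lower probability. This gives a gamble $h_t$ with $\vert h_t\vert\leq1$ and $\Q_t(h_t)=\Q_t(-h_t)\geq\delta/2$. Choose linear expectations $\mathrm{Q}_t^\pm\leq\Q_t$ with $\mathrm{Q}_t^\pm(\pm h_t)\geq\delta/2$, and let $\theta\coloneqq\delta/4$. Since $e^u\leq1+u+u^2$ for $\vert u\vert\leq1$,
\begin{equation*}
\mathrm{Q}_t^\pm(e^{\mp\theta h_t})\leq1-\theta\delta/2+\theta^2=1-\theta^2.
\end{equation*}
Let $\PV^\pm$ be the game-theoretic upper probabilities for the trees $\mathrm{Q}^\pm$. Lemma~\ref{lem:basic} applies to them. Moreover $\PV^\pm\leq\PV$, because every supermartingale for $\Q$ is one for $\mathrm{Q}^\pm$.

Let $S(s)\coloneqq0$ and $S(tx)\coloneqq S(t)+h_t(x)$. Choose $L$ with $e^{-\theta L}\leq\eps$, and let $\mathscr{A}$ consist of the situations where $S\geq L$ for the first time. For the tree $\mathrm{Q}^-$, the process $e^{\theta S}$ is a supermartingale. So $\PV^-(G\vert s)\leq\eps$ by V4, and $\PV^-(\Omega\setminus G\vert s)\geq1-\eps$ by sub-additivity. For the tree $\mathrm{Q}^+$, the process $t\mapsto e^{-\theta S(t)}(1-\theta^2)^{-\vert t\vert}$ is a supermartingale that tends to $+\infty$ on $\Gamma(s)\setminus G$. So for all $t\sqsupseteq s$ we have $\PV^+(\Omega\setminus G\vert t)=0$, and hence $\PV^+(G\vert t)=1$.
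\end{proof}

We will build extremal gambles by nesting lotteries and alarms. While the alarm is being postponed, a dominating process is forced to rise. If it ends up too high after a lottery, it must either stay there or spend a descent. To keep track of this, we introduce a level $y\in[0,1]$ that the process has already reached.

For $k\in\Nz$, let $\Y_k(y\vert s)$ be the set of $[0,1]$-valued processes $Y$ from $s$ that are of class $k$ and that, if $Y(s)<y$, are even of class $k-1$. No process is of class $-1$. These sets are \emph{hereditary}: if $Y\in\Y_k(y\vert s)$ and $t\sqsupseteq s$, then the restriction of $Y$ to a process from $t$ belongs to $\Y_k(y\vert t)$. Indeed, if $Y(t)<y$, then either $Y(s)<y$ or a descent has occurred between $s$ and $t$. For $0\leq f\leq1$ and $m\in[0,1]$, let
\begin{align*}
\gamma_k(f,y\vert s)&\coloneqq\inf\bigl\{\EV(\lim Y\vert s)\colon Y\in\Y_k(y\vert s)\text{ and }\lim Y\geq f\text{ on }\Gamma(s)\bigr\},\\
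\Psi_k(m,y)&\coloneqq\inf_{s\in\X^\ast}\,\sup\bigl\{\gamma_k(f,y\vert s)\colon0\leq f\leq1\text{ and }\EV(f\vert s)\leq m\bigr\},
\end{align*}
and $\Phi_k(m)\coloneqq\Psi_k(m,0)$. Clearly $\Psi_k$ is non-decreasing in both arguments. The choices $f=m$ and $Y=1$ show that $m\leq\Psi_k(m,y)\leq1$.

\begin{lemma}\label{lem:bellman}
For any non-degenerate tree, any $k\in\Nz$ and any $m,y\in[0,1]$:
\begin{enumerate}[leftmargin=*,label={\upshape\roman*.}]
\item $\Psi_k(\cdot,y)$ is concave;
\item $\Phi_k(m)\geq\Psi_k(m,y)$ if $y<m$;
\item $\Psi_0(m,y)\geq y$, and $\Psi_k(m,y)\geq y\wedge\Phi_{k-1}(m)$ if $k\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a situation $s$ and $\eps\in(0,1)$. In each case we construct a $[0,1]$-valued gamble $f$ on $\Gamma(s)$ and estimate $\EV(f\vert s)$ and $\gamma_k$. The claim then follows because $s$ and $\eps$ are arbitrary.

For (i), let $0\leq m_0<m_1\leq1$, $\lambda\in(0,1)$ and $\psi_i\coloneqq\Psi_k(m_i,y)$, so $\psi_0\leq\psi_1$. Take $B$ as in Lemma~\ref{lem:gadgets}(i), with $\ind{B}$ being $n$-measurable and $n\geq\vert s\vert$. For each $t\sqsupseteq s$ of length $n$, let $i$ be the value of $\ind{B}$ on $\Gamma(t)$. Choose $f$ on $\Gamma(t)$ such that $\EV(f\vert t)\leq m_i$ and $\gamma_k(f,y\vert t)\geq\psi_i-\eps$. By V1, V3 and heredity,
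\begin{align*}
\EV(f\vert s)&\leq\EV\bigl(m_0+(m_1-m_0)\ind{B}\big\vert s\bigr)\leq m_0+(m_1-m_0)\lambda,\\
\gamma_k(f,y\vert s)&\geq\EV\bigl(\psi_0-\eps+(\psi_1-\psi_0)\ind{B}\big\vert s\bigr)\geq\psi_0-\eps+(\psi_1-\psi_0)(\lambda-\eps).
\end{align*}
This proves (i).

Parts (ii) and (iii) use a common construction, which depends on a pair $(j,w)\in\Nz\times[0,1]$. Let $\psi\coloneqq\Psi_j(m,w)$, and take $\mathscr{A}$ and $G$ as in Lemma~\ref{lem:gadgets}(ii). For each $a\in\mathscr{A}$, choose $f$ on $\Gamma(a)$ such that $\EV(f\vert a)\leq m$ and $\gamma_j(f,w\vert a)\geq\psi-\eps$. Let $f\coloneqq m$ outside $G$. Applying V2 to the constant supermartingale $m$ gives $\EV(f\vert s)\leq m$.

Let $Y\in\Y_k(0\vert s)$ satisfy $\lim Y\geq f$, and let $N$ be any supermartingale from $s$ that hedges $\lim Y$. Then $N\geq\EV(\lim Y\vert\cdot)\geq0$. Call $t\sqsupseteq s$ \emph{good} if it lies on a path outside $G$ and the restriction of $Y$ belongs to $\Y_j(w\vert t)$. If $t$ is good, then no prefix of $t$ is in $\mathscr{A}$. So every path in $G\cap\Gamma(t)$ passes through some $a\in\mathscr{A}$ with $a\sqsupseteq t$, and there $N(a)\geq\psi-\eps$ by heredity. Since $\PV(G\vert t)=1$, V4 yields
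\begin{equation}\label{eq:good}
N(t)\geq\psi-\eps\quad\text{for every good }t.
\end{equation}

For (ii), take $(j,w)=(k,y)$. On every path in $\Gamma(s)\setminus G$ we have $\lim Y\geq m>y$. Such a path therefore passes through a situation $t$ with $Y(t)\geq y$, and this $t$ is good. By \eqref{eq:good} and V4, $N(s)\geq(1-\eps)(\psi-\eps)$. Taking the infimum over $N$ and $Y$ gives $\gamma_k(f,0\vert s)\geq(1-\eps)(\psi-\eps)$, which proves (ii).

For (iii), the case $k=0$ holds because every $Y\in\Y_0(y\vert s)$ satisfies $Y\geq y$. For $k\geq1$, take $(j,w)=(k-1,0)$ and $Y\in\Y_k(y\vert s)$. Consider a path in $\Gamma(s)\setminus G$. If it passes through a situation $t$ with $Y(t)<y$, then $t$ is good by heredity, and \eqref{eq:good} applies. If not, then $\liminf N\geq\lim Y\geq y$ on this path. By V4, $N(s)\geq(1-\eps)\bigl(y\wedge(\psi-\eps)\bigr)$. This is then also a lower bound for $\gamma_k(f,y\vert s)$, which proves (iii).
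\end{proof}

\begin{theorem}\label{thm:sharp}
Consider any upward continuous, non-degenerate tree and any situation $s$. For all $k\in\Nz$ and $m\in[0,1]$,
\begin{equation}\label{eq:sharp}
\sup\bigl\{\E_k(f\vert s)\colon0\leq f\leq1\text{ and }\EV(f\vert s)\leq m\bigr\}=U_k(m).
\end{equation}
In particular, $\sup_{0\leq f\leq1}\bigl(\E_k(f\vert s)-\EV(f\vert s)\bigr)=\kappa_k$. Furthermore, there is a non-negative variable $f$ with $\EV(f\vert s)\leq1$ and $\E_k(f\vert s)=+\infty$ for all $k\in\Nz$.
\end{theorem}
\begin{proof}
The left-hand side of \eqref{eq:sharp} is at most $U_k(m)$ by Theorem~\ref{thm:upper}, and at least $\Phi_k(m)$ by Lemma~\ref{lem:processes}(ii). We prove that $\Phi_k\geq U_k$ by induction on $k$. In the points $0$ and $1$ this is clear.

Fix $z>0$, and let $y\coloneqq F_k(z)$ and $r\coloneqq F_{k-1}(z)$. Then $\Psi_k(r,y)\geq y$ by Lemma~\ref{lem:bellman}(iii); for $k\geq1$ this uses the induction hypothesis $\Phi_{k-1}(r)\geq U_{k-1}(r)=y$. For $y<m<v\leq1$, parts (ii) and (i) of that lemma and the inequality $\Psi_k(v,y)\geq\Phi_k(v)$ give
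\begin{equation*}
\Phi_k(m)\geq\Psi_k(m,y)\geq y+\frac{m-r}{v-r}\bigl(\Phi_k(v)-y\bigr).
\end{equation*}
The concave function $\Phi_k$ is locally Lipschitz on $(0,1)$. Letting $m\downarrow y$ and rearranging, we obtain
\begin{equation*}
\frac{\Phi_k(v)-\Phi_k(y)}{v-y}\leq\frac{\Phi_k(y)-y}{y-r}=\frac{\Phi_k(y)-y}{\pi_k(z)}.
\end{equation*}
Now let $v\downarrow y$. It follows that the locally Lipschitz function $g\coloneqq\Phi_k\circ F_k$ on $(0,+\infty)$ satisfies $g'\geq F_k-g$ outside a countable set. On the other hand, $F_{k+1}'=F_k-F_{k+1}$. So $e^z\bigl(g(z)-F_{k+1}(z)\bigr)$ is non-decreasing. It tends to $0$ as $z\downarrow0$, because $F_k\leq g\leq1$. Hence $g\geq F_{k+1}$, that is, $\Phi_k\geq U_k$.

This proves \eqref{eq:sharp}. The claim about $\kappa_k$ follows by taking $m=F_k(k+1)$ and using Theorem~\ref{thm:upper}.

For each $k\geq1$, choose $m_k\in(0,1]$ with $U_k(m_k)>k2^km_k$. By \eqref{eq:sharp}, there is a $[0,1]$-valued $g_k$ with $\EV(g_k\vert s)\leq m_k$ and $\E_k(g_k\vert s)\geq k2^km_k$. Let $f\coloneqq\sum_{k\geq1}2^{-k}g_k/m_k$. Then $\EV(f\vert s)\leq1$ by V5, while $\E_j(f\vert s)\geq\E_k(f\vert s)\geq k$ for all $k>j$.
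\end{proof}

So in a non-degenerate tree, no single axiom P5$_k$ with finite $k$ leads to $\EV$, even on gambles. Nor do all of them together on unbounded variables, since $\inf_{k\in\Nz}\E_k$ satisfies them as well as P1--P4. In this sense, P5$_\infty$ cannot be weakened in Theorem~\ref{thm:main}.

\section{When Are Non-Decreasing Sequences Enough?}\label{sec:monotone}

By V7, the upper probabilities $\PV(A\vert X_{1:n})$ tend to $1$ almost surely on $A$. Outside $A$, their limit may lie strictly between $0$ and $1$. On gambles, this turns out to be the only obstacle to a Daniell-like characterisation of $\EV$.

\begin{theorem}\label{thm:zeroone}
For any upward continuous tree, the following are equivalent:
\begin{enumerate}[leftmargin=*,label={\upshape\roman*.}]
\item $\E_0(f\vert s)=\EV(f\vert s)$ for all gambles $f$ and all situations $s$;
\item for every event $A$, almost surely $\PV(A\vert X_{1:n})$ converges to $0$ or to $1$.
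\end{enumerate}
\end{theorem}
\begin{proof}
Assume (ii). It suffices to consider $0\leq f\leq1$. Fix $s$ and an integer $J\geq2$. Let $\eps\coloneqq1/J$, and let $A_i\coloneqq\{f\geq i\eps\}$ for $0\leq i\leq J+1$, so $A_0=\Omega$ and $A_{J+1}=\emptyset$. Call $t\sqsupseteq s$ \emph{decided} if no $\PV(A_i\vert t)$ lies in $[\eps,1-\eps]$. In that case let $c_t\coloneqq i\eps$, where $i$ is the largest index with $\PV(A_i\vert t)>1-\eps$. Then
\begin{equation}\label{eq:decided}
\EV(f\vert t)\geq c_t(1-\eps)\geq c_t-\eps\quad\text{and}\quad\PV(\{f\geq c_t+\eps\}\vert t)<\eps.
\end{equation}
The set $H_0$ of paths in $\Gamma(s)$ that meet no decided situation is null by (ii). Let $H_1$ be the set of the other paths $\omega\in\Gamma(s)$ for which $f(\omega)\geq c_t+\eps$, where $t$ is the first decided situation on $\omega$. By \eqref{eq:decided} and V2, applied to the constant $\eps$, we have $\PV(H_1\vert s)\leq\eps$. So $\ind{H_0\cup H_1}$ is hedged by a non-negative supermartingale from $s$ with initial value at most $2\eps$. Let $K$ be this supermartingale, stopped as soon as it is at least $\frac12$.

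Let $M$ be the supermartingale $\EV(f\vert\cdot)$ from $s$, stopped in the first decided situation $t$. Let $Z$ be $0$ before this situation and $c_t+\eps$ from there on. The process $Y\coloneqq Z\vee\ind{\{K\geq1/2\}}$ is of class $0$, and $\lim Y\geq f$ on $\Gamma(s)$. By \eqref{eq:decided}, $Y\leq M+2\eps+2K$. Lemma~\ref{lem:processes}(i) gives $\E_0(f\vert s)\leq\EV(f\vert s)+6\eps$, and (i) follows.

Conversely, suppose that (ii) fails for $A$, and let $M\coloneqq\PV(A\vert\cdot)$. By V5 and V6, there is a $\beta\in(0,\frac12)$ such that the event that $M$ converges to a point of $[\beta,1-\beta]$ is not null. Let $\eta\coloneqq\beta/20$. Again by V5, there are $n_0\in\Nz$ and a rational $c\in[\beta,1-\beta]$ such that
\begin{equation*}
C\coloneqq\{\omega\colon\vert M(\omega^n)-c\vert\leq\eta\text{ for all }n\geq n_0\}
\end{equation*}
is not null. By V7, some path in $C$ has a prefix $s$ with $\vert s\vert\geq n_0$ and $\PV(C\vert s)\geq1-\eta$. Let $f\coloneqq\ind{A}\vee\liminf M$. By V7, $f=\liminf M$ almost surely, so $\EV(f\vert s)\leq M(s)\leq c+\eta$.

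Let $Y$ be any $[0,1]$-valued process from $s$ of class $0$ with $\lim Y\geq f$ on $\Gamma(s)$, and let $b\coloneqq c-2\eta$. Every path in $C\cap\Gamma(s)$ has $\lim Y\geq c-\eta$. It therefore passes through some $t\sqsupseteq s$ with $Y(t)\geq b$ and $M(t)\geq b$. Since $Y$ never descends, $\lim Y\geq b+(1-b)\ind{A}$ on $\Gamma(t)$. Hence $\EV(\lim Y\vert t)\geq b+(1-b)M(t)\geq b(2-b)$. By V3 and V4,
\begin{equation*}
\EV(\lim Y\vert s)\geq(1-\eta)b(2-b)\geq c+c(1-c)-5\eta\geq c+5\eta,
\end{equation*}
where the last step uses $c(1-c)\geq\beta/2=10\eta$. By Lemma~\ref{lem:processes}(ii), $\E_0(f\vert s)\geq c+5\eta>\EV(f\vert s)$.
\end{proof}

If all local models are equal, Theorems~\ref{thm:sharp} and~\ref{thm:zeroone} leave nothing in between: the loss is either zero or as large as it can be in any tree.

\begin{corollary}\label{cor:dichotomy}
Suppose that $\Q_t=\Q$ for all situations $t$, with $\Q$ upward continuous. Then, for all $k\in\Nz$ and all $s$,
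\begin{equation*}
\sup_{0\leq f\leq1}\bigl(\E_k(f\vert s)-\EV(f\vert s)\bigr)=
\begin{cases}
0&\text{if\/ $\Q$ is linear, or if\/ $\Q(\ind{A})\in\{0,1\}$ for all $A\subseteq\X$,}\\
\kappa_k&\text{otherwise.}
\end{cases}
\end{equation*}
\end{corollary}
\begin{proof}
In the first two cases it suffices to verify Theorem~\ref{thm:zeroone}(ii), because $\EV\leq\E_k\leq\E_0$. Fix an event $A$.

Suppose that $\Q$ is linear. By V3, each $\EV(\cdot\vert s)$ is then linear on finitary gambles. Let $M_n\coloneqq\PV(A\vert X_{1:n})$. For $n\geq\vert s\vert$ we have $\EV(M_n\vert s)=\PV(A\vert s)$ by V3, while $\PV(A\vert s)\leq\liminf_n\EV(M_n^2\vert s)$ by V5, V7 and V8. So $\EV(M_n-M_n^2\vert s)\to0$, and V8 gives $\EV(\liminf_n(M_n-M_n^2)\vert s)=0$ for every $s$. By V5, $\liminf_n(M_n-M_n^2)=0$ almost surely. Together with V6, this proves (ii).

Suppose that $\Q$ takes only the values $0$ and $1$ on indicators, and that $\PV(A\vert s)<c<1$. Let $M\geq0$ be a supermartingale from $s$ that hedges $\ind{A}$, with $M(s)\leq c$. If $M(t)\leq c$ and $d>c$, then $\Q(\ind{\{M(t\cdot)\geq d\}})\leq c/d<1$, so this number is $0$. By upward continuity, $\Q(\ind{\{M(t\cdot)>c\}})=0$. Hence $\ind{\{M>c\}}$ is a supermartingale that starts in $0$ and hedges $\ind{A}$. So every $\PV(A\vert s)$ is $0$ or $1$, and (ii) follows from V6.

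In the remaining case, some indicator has upper expectation in $(0,1)$. Moreover, $\Q(\ind{A'})+\Q(-\ind{A'})>0$ for some $A'\subseteq\X$. Otherwise, all linear expectations below $\Q$ would agree on indicators, and hence, by uniform approximation, on all gambles; this would make $\Q$ linear. So the tree is non-degenerate and Theorem~\ref{thm:sharp} applies.
\end{proof}

\section{Local Models without Continuity}\label{sec:general}

If some local model is not upward continuous, for instance because it is a merely finitely additive expectation, then P1--P5 are inconsistent by Theorem~\ref{thm:main}. The reason is that P5 also applies to sequences that depend on a single state. We now reformulate it so that it only concerns the passage of time. The device for this, taking expectations at stopping times, goes back to Dubins and Savage \cite{DS}.

A variable is \emph{locally constant} if every path has a prefix $t$ such that the variable is constant on $\Gamma(t)$. A \emph{stopping time} is a map $\tau\colon\Omega\to\Nz$ that is constant on $\Gamma(\omega^{\tau(\omega)})$ for every $\omega$. For a process $Y$, the variable $Y_\tau(\omega)\coloneqq Y(\omega^{\tau(\omega)})$ is then locally constant. Let S1 be P1 for all bounded below variables on $\X$. Let S2 and S3 be P2 and P3 for all bounded below, locally constant variables, and let S4 be P4. For $k\in\Nz\cup\{\infty\}$, we add
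\begin{enumerate}[leftmargin=2.4em]
\item[S5$_k$.] $\E(\lim Y\vert s)\leq\sup_{\tau\geq\vert s\vert}\E(Y_\tau\vert s)$ for all processes $Y$ of class $k$ and all situations $s$,
\end{enumerate}
where $\tau$ ranges over stopping times. For finite $\X$, these axioms ask for nothing new. Locally constant variables are then finitary by K\H{o}nig's lemma, and the axioms follow from P1--P5 by truncating at level $n$ and letting $n\to+\infty$.

\begin{theorem}\label{thm:general}
For any non-empty state space and any tree, $\EV$ is the most conservative global upper expectation under {\upshape S1--S4} and {\upshape S5$_\infty$}. If\/ $\E$ satisfies {\upshape S1--S4} and {\upshape S5$_k$} for some $k\in\Nz$, then $\E(f\vert s)\leq U_k(\EV(f\vert s))$ for all $0\leq f\leq1$ and all $s$.
\end{theorem}
\begin{proof}
By V1 and V3, $\EV$ satisfies S1--S4. For S5$_\infty$, let $W(t)\coloneqq\sup_{\tau\geq\vert t\vert}\EV(Y_\tau\vert t)$, so $W\geq Y$. Fix $t$, a real $c$ and $\eps>0$. For each $x\in\X$, choose $\tau_x\geq\vert t\vert+1$ with $\EV(Y_{\tau_x}\vert tx)\geq(W(tx)\wedge c)-\eps$. Let $\tau$ be the stopping time that equals $\tau_x$ on $\Gamma(tx)$ and $\vert t\vert$ outside $\Gamma(t)$. By V3,
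\begin{equation*}
W(t)\geq\EV(Y_\tau\vert t)\geq\Q_t(W(t\,\cdot)\wedge c)-\eps.
\end{equation*}
So $W$ is a supermartingale. It hedges $\lim Y$, whence $\EV(\lim Y\vert s)\leq W(s)$, as required.

Next, let $\E$ satisfy S1--S4. By S1 and S2, Equation~\eqref{eq:onestep} holds for all bounded below $(\vert s\vert+1)$-measurable variables. We claim that $\E(g\vert t)\leq\EV(g\vert t)$ for every bounded below, locally constant $g$ and every $t$. By S1 and S2, this is true if $g$ is constant on $\Gamma(t)$. Suppose that it is true in $tx$ for all $x\in\X$. Let $g'$ be $\EV(g\vert X_{1:\vert t\vert+1})$ on $\Gamma(t)$ and $+\infty$ elsewhere. Then S3, S4, \eqref{eq:onestep} and V3 give $\E(g\vert t)\leq\E(g'\vert t)=\EV(g\vert t)$. So if the claim failed in some situation, it would fail in all later situations along some path. This is impossible because $g$ is locally constant.

Now let $\E$ also satisfy S5$_\infty$, and let $M$ be a supermartingale from $s$ that hedges $f$. Take $Y$ and $N$ as in Lemma~\ref{lem:floor}. Extend $Y$ by the value $\inf Y$ in the proper prefixes of $s$, and by $+\infty$ in all remaining situations. This creates no descents, and $\lim Y\geq f$ on $\Omega$. By S4, S5$_\infty$, the claim and V2,
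\begin{equation*}
\E(f\vert s)\leq\sup_{\tau\geq\vert s\vert}\E(Y_\tau\vert s)\leq\sup_{\tau\geq\vert s\vert}\EV(Y_\tau\vert s)\leq N(s)\leq M(s)+3\eps.
\end{equation*}
Hence $\E\leq\EV$. For the last statement, use the same argument with Lemma~\ref{lem:reset}, applied to $(M+\eps)\wedge1$, in place of Lemma~\ref{lem:floor}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The axiomatic characterisation of the game-theoretic upper expectation does not depend on the size of the state space. It holds whenever P1--P5 are consistent and, in terms of stopping times, for all coherent local models. It also needs much less continuity than P5 provides: sequences with a bounded number of descents below each level are enough.

Each further step down our scale has a cost that can be computed exactly. For $[0,1]$-valued gambles it is at most $\kappa_k$, which decreases from $1/e$ at the rate $1/\sqrt{2\pi k}$, and this bound is sharp in every non-degenerate, upward continuous tree. For $k=0$, the cost vanishes exactly when a two-sided zero-one law holds. For $k\geq1$, we have determined when it vanishes if all local models are equal, but we do not know a corresponding criterion for arbitrary trees.

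\begin{thebibliography}{11}

\bibitem{SV} G.~Shafer, V.~Vovk, \emph{Game-Theoretic Foundations for Probability and Finance}, Wiley, 2019.

\bibitem{TDC} N.~T'Joens, J.~De Bock, G.~de Cooman, A particular upper expectation as global belief model for discrete-time finite-state uncertain processes, \emph{International Journal of Approximate Reasoning} 131 (2021) 30--55. arXiv:2008.03258.

\bibitem{TD} N.~T'Joens, J.~De Bock, Global upper expectations for discrete-time stochastic processes: in practice, they are all the same!, \emph{Proceedings of Machine Learning Research} 147 (2021) 310--319. arXiv:2102.13075.

\bibitem{SVT} G.~Shafer, V.~Vovk, A.~Takemura, L\'evy's zero-one law in game-theoretic probability, \emph{Journal of Theoretical Probability} 25 (2012) 1--24. arXiv:0905.0254.

\bibitem{Tthesis} N.~T'Joens, \emph{Upper Expectations for Discrete-Time Imprecise Stochastic Processes: In Practice, They Are All the Same!}, PhD thesis, Ghent University, 2022.

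\bibitem{AFPS} G.~Ashkenazi-Golan, J.~Flesch, A.~Predtetchinski, E.~Solan, Regularity of the minmax value and equilibria in multiplayer Blackwell games, 2022. arXiv:2201.05148.

\bibitem{HK} T.~P.~Hill, R.~P.~Kertz, Stop rule inequalities for uniformly bounded sequences of random variables, \emph{Transactions of the American Mathematical Society} 278 (1983) 197--207.

\bibitem{Walley} P.~Walley, \emph{Statistical Reasoning with Imprecise Probabilities}, Chapman and Hall, 1991.

\bibitem{TDCgame} N.~T'Joens, J.~De Bock, G.~de Cooman, Game-theoretic upper expectations for discrete-time finite-state uncertain processes, 2020. arXiv:2008.03133.

\bibitem{Burkholder} D.~L.~Burkholder, Explorations in martingale theory and its applications, in: \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Mathematics 1464, Springer, 1991.

\bibitem{DS} L.~E.~Dubins, L.~J.~Savage, \emph{How to Gamble If You Must: Inequalities for Stochastic Processes}, McGraw-Hill, 1965.

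\end{thebibliography}

\appendix

\section{Proofs of Lemmas~\ref{lem:basic} and~\ref{lem:limits}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
All of V1 except the lower bound follows from the definition, by using constant supermartingales, sums and affine images. For the lower bound, let $M$ hedge $f$ and let $M(s)<r$. Since $\inf_xM(tx)\leq\Q_t(M(t\,\cdot))\leq M(t)$, there is a path $\omega\in\Gamma(s)$ along which $M$ stays below $r$. Then $f(\omega)\leq r$.

For V2, fix $\eps>0$. Consider the situations $u\sqsupseteq s$ in which $N(u)\geq\EV(f\vert u)$ holds for the first time. For each of them, choose a supermartingale $M^u$ from $u$ that hedges $f$, with $M^u(u)\leq N(u)+\eps$. By V1, $M^u\geq\inf f$. Let $M$ be $M^u$ from each such $u$ onwards, and $N+\eps$ elsewhere. Then $M$ is bounded below, and $M(t\,\cdot)\leq N(t\,\cdot)+\eps$ if no prefix of $t$ is such a $u$. So $M$ is a supermartingale from $s$. It hedges $f$, and $M(s)\leq N(s)+\eps$.

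For V3, let $q\coloneqq\Q_s(\EV(f\vert s\,\cdot))$. If $M$ hedges $f$, then $M(s)\geq\Q_s(M(s\,\cdot))\geq q$. Conversely, apply V2 to the supermartingale that equals $q$ in $s$ and is constant, with value $\EV(f\vert sx)$, from each $sx$ onwards. The two sides of the final identity in V3 agree in situations of length $n$ and obey the same backward recursion.

For V4, the case $c\leq0$ is trivial. Otherwise, apply V2 to $f=c'\ind{A}$ with $0<c'<c$, and let $c'\uparrow c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limits}]
By upward continuity, countable sums of non-negative supermartingales are supermartingales. So are their limits inferior, because
\begin{equation*}
\Q_t(\liminf\nolimits_ih_i)=\lim\nolimits_j\Q_t(\inf\nolimits_{i\geq j}h_i)\leq\liminf\nolimits_i\Q_t(h_i)
\end{equation*}
for non-negative $h_i$. If $M_i$ hedges $f_i$, then $M_i\geq0$ and $\sum_iM_i$ hedges $\sum_if_i$. This proves the inequality in V5. For its last consequence, note that $f\leq g+\ind{A}+\ind{A}+\cdots$ for some null event $A$.

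The other properties rest on the following claim: \emph{if $0<r<1$ and every path in $A$ passes through infinitely many situations $t$ with $\PV(A\vert t)<r$, then $A$ is null.}

To prove it, let $\beta\coloneqq\sup_u\PV(A\vert u)\leq1$ and fix $r'\in(r,1)$. If $\PV(A\vert t)<r$, take a supermartingale $M\geq0$ from $t$ that hedges $\ind{A}$, with $M(t)<r$. It exceeds $r'$ at some point on every path in $A\cap\Gamma(t)$. So V2, applied to $\beta M/r'$, gives $\PV(A\vert t)\leq\beta r/r'$. Applying V2 to the constant $\beta r/r'$, we now obtain $\PV(A\vert u)\leq\beta r/r'$ for all $u$. Hence $\beta=0$.

For V6, let $M$ be a non-negative supermartingale. For rational $0<a<b$, let $A\coloneqq\{\liminf M<a\text{ and }\limsup M>b\}$. If $M(t)<a$, then $\PV(A\vert t)<a/b$ by V4. So $A$ is null by the claim, and V6 follows from V5.

For V7 and V8, consider $W\coloneqq\liminf_i\EV(f_i\vert\cdot)$. It is a supermartingale by V3 and the first paragraph. For $j\in\Nz$ and rational $0<a<b$, let $A\coloneqq\{\liminf W<a\text{ and }\inf_{i\geq j}f_i\geq b\}$. Then $b\,\PV(A\vert t)\leq W(t)$ for all $t$, so $A$ is null by the claim. By V5, $\liminf W\geq\liminf_if_i$ almost surely. Taking all $f_i$ equal to $f$ gives V7. In general, V5 gives $\EV(\liminf_if_i\vert s)\leq\EV(\liminf W\vert s)\leq W(s)$, which is V8.
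\end{proof}

\end{document}
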